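\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\twosilt}{\mathsf{2-silt}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Image}{\mathsf{Im}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
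\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\sfE}{\mathsf{E}}

\begin{document}

\title[The undecidability of wall-chamber structures]{The undecidability of the wall-chamber structures of the real Grothendieck groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real Grothendieck group $K_0(\proj A)_\R$ of a finite-dimensional algebra $A$ has a wall-chamber structure, and $A$ is called g-tame if the chambers are dense. First, we show how a bimodule subdivides infinitely many chambers at once. Second, we attach to every polynomial $P$ over a field of characteristic zero an algebra with two simple modules, and determine all of its chambers. This algebra is g-tame if and only if $P$ has no integral zero. Finally, we deduce that g-tameness and E-tameness are undecidable, even in a fixed dimension, and that they are not constructible conditions in families of algebras. We also obtain a single algebra for which no algorithm decides whether the chambers are dense in a given rational cone.
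\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every element $\theta$ of the real Grothendieck group $K_0(\proj A)_\R$ of a finite-dimensional algebra $A$ is a stability condition in the sense of King \cite{King}. The \textit{wall} of a nonzero module is the set of those $\theta$ for which it is semistable. The \textit{chambers} are the connected components of the complement of the closure of the union of all walls \cite{Bridgeland,BST}.

Asai \cite{Asai} proved that the chambers are precisely the open cones of the 2-term silting objects, and that the closures of these cones cover $K_0(\proj A)_\R$ if and only if $A$ is $\tau$-tilting finite. He also introduced TF equivalence in order to study the remaining part of the space. For path algebras, he computed all walls by a recursion. It is then natural to ask how far the wall-chamber structure of an arbitrary algebra can be determined, and in particular how large the part outside the chambers is.

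The Kronecker quiver with $c$ arrows shows three kinds of behavior. For $c=1$, there are finitely many chambers. For $c=2$, there are infinitely many, and they are dense. For $c\ge3$, the walls are dense in an open cone. In general, $A$ is called \textit{g-tame} if the union of the chambers is dense, or equivalently, if the union of the walls is nowhere dense \cite{AY,PY}. Plamondon--Yurikusa \cite{PY} showed that tame algebras are g-tame. A related notion is \textit{E-tameness}, which is defined by general presentations \cite{DF}. Asai--Iyama \cite{AI} described the TF equivalence classes of lattice points for E-tame algebras.

In this paper, we prove that neither class of algebras can be recognized by an algorithm, already in the case of two simple modules. We do this by placing the integral zeros of an arbitrary polynomial in a wall-chamber structure.

Let $K$ be a field of characteristic zero. To state our first result, we define vectors $g_m,h_m\in\Z[P_1]\oplus\Z[P_2]$ for all $k\ge0$ and $m\in\Z^k$. For the empty sequence, we set $g_\emptyset:=-[P_2]$ and $h_\emptyset:=[P_1]$. For $j,n\in\Z$, we set
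\begin{align}\label{eq_vectors}
v_{m,j}:=|j|\,g_m+|j+1|\,h_m,\qquad g_{(m,n)}:=v_{m,2n+1},\qquad h_{(m,n)}:=v_{m,2n}.
\end{align}
We write $C_m:=\R_{>0}g_m+\R_{>0}h_m$. Thus the cone $C_m$ is subdivided as for the Kronecker quiver with two arrows, and the cones $C_{(m,n)}$ are every second piece of this subdivision.

\begin{Thm}[Theorem \ref{Thm_chambers}]\label{Thm_chambers_intro}
Let $P\in K[t_1,\ldots,t_r]$ and $c\ge2$. We can construct a finite-dimensional $K$-algebra $A(P,c)$ with two simple modules whose chambers are the following open cones:
\begin{itemize}
\item[(a)] the three open quadrants other than $C_\emptyset$;
\item[(b)] $\R_{>0}v_{m,j}+\R_{>0}v_{m,j+1}$, where $m\in\Z^k$, $0\le k<r$, and $j\ne-1$ is odd;
\item[(c)] $C_m$, where $m\in\Z^r$ and $P(m)\ne0$;
\item[(d)] $\R_{>0}(ag_m+bh_m)+\R_{>0}(a'g_m+b'h_m)$, where $m\in\Z^r$, $P(m)=0$, and $(a,b),(a',b')$ are the dimension vectors of the two indecomposable summands of a basic tilting representation of the Kronecker quiver with $c$ arrows.
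\end{itemize}
\end{Thm}

For $c=3$, each integral zero of $P$ therefore creates an open cone in which the walls are dense. This leads to the following result.

\begin{Thm}[Theorem \ref{Thm_equiv}]\label{Thm_equiv_intro}
For $A:=A(P,3)$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The polynomial $P$ has no zero in $\Z^r$.
\item[(b)] The algebra $A$ is g-tame.
\item[(c)] There are only countably many TF equivalence classes in $K_0(\proj A)_\R$.
\item[(d)] The algebra $A$ has the same chambers as $A(P,2)$.
\end{itemize}
If $K$ is algebraically closed, then they are also equivalent to the E-tameness of $A$.
\end{Thm}

Our main result follows from the negative solution of Hilbert's tenth problem \cite{Mat}. Here, an algebra is given to an algorithm by rational structure constants.

\begin{Thm}[Theorem \ref{Thm_undecidable}]
We have the following assertions.
\begin{itemize}
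\item[(1)] There exists an integer $d$ such that no algorithm decides whether a $d$-dimensional algebra with two simple modules is g-tame. The same holds for the countability of the set of TF equivalence classes and, if $K$ is algebraically closed, for E-tameness.
\item[(2)] No algorithm decides whether two algebras with two simple modules have the same chambers.
\item[(3)] For every recursively enumerable set $S\subset\Z$, there exists an algebra defined over $\Q$ with two simple modules such that
\[
S=\{n\in\Z\mid\text{the chambers are not dense in $C_{(n)}$}\}.
\]
\end{itemize}
\end{Thm}

The smallest cases of the construction also show new geometric behavior.

\begin{Thm}[Corollaries \ref{Cor_family} and \ref{Cor_components}]
We have the following assertions.
\begin{itemize}
\item[(1)] There exists a family $(A_\tau)_{\tau\in K}$ of $73$-dimensional algebras, with structure constants polynomial in $\tau$, such that $A_\tau$ is g-tame if and only if $\tau\notin\Z$. In particular, g-tameness is not a constructible condition.
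\item[(2)] There exists a $28$-dimensional g-tame algebra with two simple modules whose exchange graph of 2-term silting objects has infinitely many connected components.
\end{itemize}
\end{Thm}

It is instructive to compare these results with Demonet's conjecture, which says that every $\tau$-tilting infinite algebra has a lattice point outside all silting cones; see \cite[Conjecture 5.3]{Asai2} and \cite{MP} for recent progress. It would imply that $\tau$-tilting finiteness is decidable for algebras defined over $\Q$, since one could search simultaneously for a complete finite fan and for such a lattice point. We do not settle that conjecture. Our results show that no such decision procedure exists for the next class of algebras.

We finally explain the method and its sources. The closest earlier work is that of Aoki--Higashitani--Iyama--Kase--Mizuno \cite{AHIKM}, who realized all finite complete nonsingular sign-coherent fans of rank two by gluing and subdividing fans. We also subdivide chambers by enlarging the algebra, but one bimodule has to treat infinitely many chambers at the same time. In Section \ref{Sec_ext}, we describe the chambers of a split square-zero extension. This is complementary to the theorem of Eisele--Janssens--Raedschelders \cite{EJR} that central radical ideals do not change the chambers.

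In Section \ref{Sec_sheaves}, we use Beilinson's description \cite{Bei} of Kronecker representations by sheaves on $\PP^1$. We also use the idea, familiar from Artin--Van den Bergh \cite{AV}, that bimodules are sheaves on a product. A line bundle of order two on a curve in $\PP^1\times\PP^1$ selects every second chamber, and the Atiyah class of $\calO(j)$ turns the index $j$ of a chamber into a scalar. In Section \ref{Sec_tower}, we iterate this step. The main point is that the indices obtained in the earlier steps remain available as scalars in the later ones. The applications are in Section \ref{Sec_app}.

\subsection{Notation}

Throughout this paper, $K$ is a field of characteristic zero. All algebras, modules and bimodules are finite-dimensional over $K$, and $K$ acts centrally on bimodules. Modules are right modules, and $\otimes$ means $\otimes_K$. A \textit{2-term complex} over an algebra $B$ is a complex $X=(X^{-1}\to X^0)$ of projective $B$-modules. Its class is $[X]=[X^0]-[X^{-1}]\in K_0(\proj B)$.

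A representation $V$ of the \textit{$c$-Kronecker quiver} consists of vector spaces $V_1,V_2$ and linear maps $V^\alpha\colon V_1\to V_2$ for $0\le\alpha<c$. It is \textit{rigid} if $\Ext^1(V,V)=0$. It is a \textit{basic tilting representation} if it is rigid and is the direct sum of two non-isomorphic indecomposable representations.

\section{The chambers of split square-zero extensions}\label{Sec_ext}

\subsection{Preparations on 2-term silting objects}

Let $B$ be an algebra. A 2-term complex $X$ is \textit{presilting} if $\Hom_{\Kb(\proj B)}(X,X[1])=0$. We write $\twosilt B$ for the set of isomorphism classes of basic 2-term silting objects. For $T\in\twosilt B$, let $C(T)$ be the closed cone spanned by the classes of the indecomposable summands of $T$, and let $C^+(T)$ be its interior. We use the following known results.

\begin{Prop}\label{Prop_known}
The following assertions hold.
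\begin{itemize}
\item[(1)] \cite[Theorem 6.5]{DIJ} Two presilting 2-term complexes with the same class are isomorphic in $\Kb(\proj B)$.
\item[(2)] \cite{AIR} Every presilting 2-term complex belongs to $\add T$ for some $T\in\twosilt B$. The classes of the indecomposable summands of $T$ form a basis of $K_0(\proj B)$.
\item[(3)] \cite[Theorem 1.4]{Asai} The map $T\mapsto C^+(T)$ is a bijection from $\twosilt B$ to the set of chambers.
\item[(4)] \cite[Section 1]{Asai} Every TF equivalence class is convex and stable under positive scalars. The classes with nonempty interior are precisely the chambers.
\end{itemize}
\end{Prop}

For a $B$-bimodule $M$ and 2-term complexes $X,X'$, we set
\[
\sfE_M(X,X'):=H^1\bigl(\Hom^\bullet_B(X,X'\otimes_BM)\bigr).
\]
This is a functor of $M$ and of $X,X'\in\Kb(\proj B)$. The complex $X$ is presilting if and only if $\sfE_B(X,X)=0$. The complex $\Hom^\bullet_B(X,X'\otimes_BM)$ is exact in $M$ and vanishes in degrees greater than one. Therefore, $\sfE_M(X,X')$ is \textit{right exact} in $M$.

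\subsection{Split square-zero extensions}

Let $N$ be a $B$-bimodule, and let $A:=B\ltimes N$ be the algebra $B\oplus N$ with $N^2=0$. We identify $K_0(\proj A)$ with $K_0(\proj B)$. For a 2-term complex $X$ over $B$ with differential $d$ and a map $z\in\Hom_B(X^{-1},X^0\otimes_BN)$, we define
\[
X(z):=\bigl(X^{-1}\otimes_BA\xrightarrow{\,d+z\,}X^0\otimes_BA\bigr).
\]
Every 2-term complex over $A$ has this form. We also write $z$ for its class in $\sfE_N(X,X)$.

We will use $A$-bimodules of the following form. Let $M$ be a $B$-bimodule and $U$ a finite set, and choose homomorphisms $\lambda_u,\rho_u\colon N\to M$ of $B$-bimodules for each $u\in U$. Then the $B$-bimodule
\begin{align}\label{eq_L}
L:=\Bigl(\bigoplus_{u\in U}Bu\Bigr)\oplus M,
\end{align}
where each $Bu$ is a copy of $B$, becomes an $A$-bimodule by the rules
\[
n\cdot(bu):=\lambda_u(nb),\qquad(bu)\cdot n:=\rho_u(bn),\qquad NM=MN=0
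\]
for $n\in N$ and $b\in B$. For example, $A$ itself is obtained from a one-element set $U$, $M=N$, and $\lambda_u=\rho_u=\mathrm{id}$.

\begin{Lem}\label{Lem_sequence}
For 2-term complexes $X(z)$ and $X'(z')$ over $A$, there exists an exact sequence
\[
\Hom_{\Kb(\proj B)}(X,X')^U\xrightarrow{\ \delta\ }\sfE_M(X,X')\to\sfE_L(X(z),X'(z'))\to\sfE_B(X,X')^U\to0,
\]
where the $u$th component of $\delta$ sends $f$ to $(\lambda_u)_*(z'f)-(\rho_u)_*(fz)$.
\end{Lem}

\begin{proof}
We have an exact sequence $0\to M\to L\to B^U\to0$ of $A$-bimodules. Since $N$ annihilates the outer terms on both sides, their Hom complexes do not involve $z$ and $z'$. Thus the required sequence is a part of the long exact sequence of cohomology.

To compute $\delta$, lift a chain map $f$ to the $A$-linear map of graded modules given by $p\mapsto f(p)\otimes u$ for $p\in X^i$. In the differential of this lift, the terms containing the differentials of $X$ and $X'$ cancel. The remaining terms are $z'f^{-1}$ multiplied by $u$ on the right and $-f^0z$ multiplied by $u$ on the left. This is the stated formula.
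\end{proof}

\subsection{Inserting Kronecker quivers into chambers}

From now on, $B$ has two simple modules.

\begin{Def}
Let $T=T_1\oplus T_2\in\twosilt B$, where an order of the two indecomposable summands is chosen, and let $M$ be a $B$-bimodule.
\begin{itemize}
\item[(1)] We say that $M$ \textit{vanishes on $T$} if $\sfE_M(T,T)=0$.
\item[(2)] We say that $M$ is \textit{concentrated on $T$} if $\sfE_M(T_i,T_j)=0$ for all $(i,j)\ne(1,2)$. In this case, we set $M(T):=\sfE_M(T_1,T_2)$.
\end{itemize}
A bimodule $D$ is called a \textit{marker} if, for each $T\in\twosilt B$, either $D$ vanishes on $T$, or the summands can be ordered so that $D$ is concentrated on $T$ and $\dim_KD(T)=1$. In the latter case, we say that $T$ is \textit{marked}, and we always use this order.
\end{Def}

Let $D$ be a marker, $N:=\bigoplus_{\alpha=0}^{c-1}De_\alpha\cong D^{\oplus c}$, and $A:=B\ltimes N$. Let $T$ be marked, and fix a basis vector $\omega$ of $D(T)$. For vector spaces $V_1,V_2$, we set
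\[
V\otimes T:=(V_1\otimes T_1)\oplus(V_2\otimes T_2).
\]
Then $\sfE_N(V\otimes T,V\otimes T)=\Hom_K(V_1,V_2)^{\oplus c}$. Its elements are therefore the representations $V$ of the $c$-Kronecker quiver on $(V_1,V_2)$. We fix a cocycle representing $\omega$, and define
\[
T\langle V\rangle:=(V\otimes T)(z_V),\qquad z_V:=\sum_\alpha V^\alpha\otimes\omega e_\alpha.
\]
This construction preserves direct sums, and
\[
[T\langle V\rangle]=(\dim V_1)[T_1]+(\dim V_2)[T_2].
\]

For a bimodule $L$ as in \eqref{eq_L}, let $\lambda_{u\alpha},\rho_{u\alpha}\colon D\to M$ be the components of $\lambda_u,\rho_u$.

\begin{Lem}\label{Lem_formula}
Assume that $M$ is concentrated on the marked object $T$. For representations $V$ and $W$, the space $\sfE_L(T\langle V\rangle,T\langle W\rangle)$ is the cokernel of the map
\[
\bigl(\Hom_K(V_1,W_1)\oplus\Hom_K(V_2,W_2)\bigr)^U\to\Hom_K(V_1,W_2)\otimes M(T)
\]
whose $u$th component is
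\[
(f_1,f_2)\mapsto\sum_\alpha\bigl(W^\alpha f_1\otimes\lambda_{u\alpha}(\omega)-f_2V^\alpha\otimes\rho_{u\alpha}(\omega)\bigr).
\]
In particular, $\sfE_A(T\langle V\rangle,T\langle W\rangle)\cong\Ext^1(V,W)$.
\end{Lem}

\begin{proof}
We apply Lemma \ref{Lem_sequence}. Since $T$ is silting, its last term is zero. Its second term is $\Hom_K(V_1,W_2)\otimes M(T)$.

The algebra $\End(T_i)$ acts on the line $D(T)$ through a character $\End(T_i)\to K$. By applying these characters to the diagonal blocks, every $f\colon V\otimes T\to W\otimes T$ gives a pair $(f_1,f_2)$, and all pairs occur. The off-diagonal blocks of $f$ contribute to $z_Wf$ and $fz_V$ only through $\sfE_N(T_1,T_1)$ and $\sfE_N(T_2,T_2)$, which are zero. Therefore,
\[
z_Wf=\sum_\alpha W^\alpha f_1\otimes\omega e_\alpha,\qquad fz_V=\sum_\alpha f_2V^\alpha\otimes\omega e_\alpha.
\]
This gives the formula. For $L=A$, it is the standard presentation of $\Ext^1(V,W)$.
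\end{proof}

The proof uses only the classes of $z_V,z_W$ and the homotopy classes of the underlying complexes over $B$. Hence it applies to all complexes $X(z)$ with $X\in\add T$. Now we can determine the chambers of $A$.

\begin{Prop}\label{Prop_insertion}
Let $D$ be a marker and $A=B\ltimes D^{\oplus c}$. Then $\twosilt A$ consists of
\begin{itemize}
\item[(a)] $T\otimes_BA$, where $T\in\twosilt B$ is not marked, and
\item[(b)] $T\langle V\rangle$, where $T$ is marked and $V$ is a basic tilting representation of the $c$-Kronecker quiver.
\end{itemize}
Their indecomposable summands come from those of $T$ in (a), and from those of $V$ in (b).
\end{Prop}

\begin{proof}
All complexes in the list are presilting by Lemmas \ref{Lem_sequence} and \ref{Lem_formula}. The dimension vectors of the two summands of a basic tilting representation form a basis of $\Z^2$. Thus, for each complex in the list, the classes of the two indicated summands form a basis of $K_0(\proj A)$. We call the cone spanned by them a \textit{listed cone}. Distinct listed cones have disjoint interiors, and each of them is contained in $C(S)$ for some $S\in\twosilt A$ by Proposition \ref{Prop_known} (2).

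Conversely, let $S=S_1\oplus S_2\in\twosilt A$, and write $S_i=X_i(z_i)$. By Lemma \ref{Lem_sequence} for $L=A$, the complex $X_1\oplus X_2$ is presilting over $B$. Hence it belongs to $\add T$ for some $T\in\twosilt B$. If $T$ is not marked, then $C(S)$ is contained in the listed cone $C(T)$. If $T$ is marked, then $z_1,z_2$ define two representations, whose direct sum is rigid by Lemma \ref{Lem_formula}. It belongs to $\add V$ for a basic tilting representation $V$, so $C(S)$ is again contained in a listed cone.

Since the cones $C(S)$ also have disjoint interiors, they coincide with the listed cones. The primitive generators of the rays then coincide, and Proposition \ref{Prop_known} (1) gives the assertion.
\end{proof}

\section{Kronecker representations and sheaves on the quadric}\label{Sec_sheaves}

\subsection{Linear matrices}

In this section, the Kronecker quiver has two arrows. For $j\in\Z$, we define a representation $Y_j$ by
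\[
Y_j:=\bigl(H^\epsilon(\PP^1,\calO(j-1))\rightrightarrows H^\epsilon(\PP^1,\calO(j))\bigr),\qquad
\epsilon:=\begin{cases}0&(j\ge0)\\1&(j<0),\end{cases}
\]
where the arrows are the multiplications by the two coordinates. These are all the indecomposable rigid representations. The dimension vector of $Y_j$ is $(|j|,|j+1|)$, and the basic tilting representations are $Y_{j+1}\oplus Y_j$ for $j\ne-1$.

Let $Q:=\PP^1\times\PP^1$ with coordinates $(x_0:x_1)$ and $(y_0:y_1)$. By a \textit{linear matrix}, we mean a homomorphism
\[
\Psi\colon\calP_1=\calO(-1,0)^{\oplus u'}\oplus\calO(0,-1)^{\oplus u''}\to\calP_0=\calO^{\oplus n}.
\]
Each column is thus either an \textit{$x$-column} $x_0v_0+x_1v_1$ or a \textit{$y$-column} $y_0v_0+y_1v_1$ with $v_0,v_1\in K^n$. For representations $V,W$, we substitute $f\mapsto fV^\alpha$ for $x_\alpha$ and $f\mapsto W^\alpha f$ for $y_\alpha$. This gives a linear map
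\[
\Psi_{V,W}\colon\Hom_K(V_2,W_2)^{\oplus u'}\oplus\Hom_K(V_1,W_1)^{\oplus u''}\to\Hom_K(V_1,W_2)^{\oplus n}.
\]

\begin{Lem}\label{Lem_cohomology}
Assume that $\Ker\Psi\cong\calO(-1,-1)^{\oplus b}$ for some $b\ge0$, and set $\calG:=\Coker\Psi$. If $i,j$ are both non-negative or both negative, then the projection $\calP_0\to\calG$ induces an isomorphism
\[
\Coker\Psi_{Y_i,Y_j}\cong H^1(Q,\calG(-i-1,j)).
\]
\end{Lem}

\begin{proof}
Set $V:=Y_i$ and $W:=Y_j$. Serre duality on $\PP^1$ and the K\"unneth formula give
\begin{align*}
H^1(\calO(-i-1,j))&=\Hom_K(V_1,W_2),\\
H^1(\calO(-i-2,j))&=\Hom_K(V_2,W_2),\\
H^1(\calO(-i-1,j-1))&=\Hom_K(V_1,W_1).
\end{align*}
Under these identifications, $\Psi_{V,W}$ is the map induced by $\Psi(-i-1,j)$ on $H^1$. Moreover, $H^2(\calO(-i-1-p,j-q))=0$ for $p,q\in\{0,1\}$.

Twist all sheaves by $\calO(-i-1,j)$. Then $H^2(\Ker\Psi)=0$, so $H^1(\calP_1)\to H^1(\Image\Psi)$ is surjective. Also $H^2(\Image\Psi)=0$, because it is a quotient of $H^2(\calP_1)$. Hence $H^1(\calP_1)\to H^1(\calP_0)\to H^1(\calG)\to0$ is exact.
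\end{proof}

\subsection{Two sheaves}

Let $\Delta,\Delta'\subset Q$ be the curves $x_0y_1=x_1y_0$ and $x_0y_1=-x_1y_0$, and set $Z:=\Delta\cup\Delta'$. The two components meet transversally at two points, and the dualizing sheaf of $Z$ is trivial. The curve $Z$ is covered by the charts $x_0y_0\ne0$ and $x_1y_1\ne0$. We write $\xi:=x_1/x_0$ and $\eta:=y_1/y_0$, and define
\[
\calF:=\calO_Z(2,0),\qquad\calS:=\calO_\Delta(2,0),\qquad\calL_j:=\calO(-j-2,j).
\]
We consider the linear matrices
\[
\Psi_\calF:=\begin{pmatrix}x_1&0&y_1&0\\-x_0&x_1&0&0\\0&-x_0&0&-y_0\\0&0&-y_0&y_1\end{pmatrix},\qquad
\Psi_\calS:=\begin{pmatrix}x_1&0&y_1&0\\-x_0&x_1&-y_0&y_1\\0&-x_0&0&-y_0\end{pmatrix}.
\]

\begin{Lem}\label{Lem_presentations}
The map $\Psi_\calF$ is injective with cokernel $\calF$. The map $\Psi_\calS$ has kernel $\calO(-1,-1)$ and cokernel $\calS$.
\end{Lem}

\begin{proof}
We have $\det\Psi_\calF=\pm(x_0^2y_1^2-x_1^2y_0^2)$, so $\Psi_\calF$ is injective and its cokernel is supported on $Z$. The expressions $x_0^2y_1/y_0$ and $x_1^2y_0/y_1$ glue to a section $\sigma$ of $\calF$. The sections $(x_0^2,x_0x_1,x_1^2,\sigma)$ define a surjection $\Coker\Psi_\calF\to\calF$. On the first chart, the cokernel is generated by the first basis vector with the single relation $\xi^2-\eta^2$, so the surjection is an isomorphism there. The second chart is treated in the same way by using the third basis vector.

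The two $x$-columns of $\Psi_\calS$ define an injection with cokernel $\calO(2,0)$. The two $y$-columns induce the map $(x_0y_1-x_1y_0)\cdot(x_0,x_1)\colon\calO(0,-1)^{\oplus2}\to\calO(2,0)$. Its kernel is $\calO(-1,-1)$, and its cokernel is $\calS$.
\end{proof}

The next lemma explains why every second chamber is selected.

\begin{Lem}\label{Lem_vanishing}
Let $j\in\Z$ and $i,i'\in\{j,j+1\}$.
\begin{itemize}
\item[(1)] We have $H^1(\calS(-i-1,i'))=0$.
\item[(2)] We have $H^1(\calF(-i-1,i'))=0$ unless $(i,i')=(j+1,j)$ and $j$ is even.
\item[(3)] If $j$ is even, then $\calF\otimes\calL_j\cong\calO_Z$ and $\calS\otimes\calL_j\cong\calO_\Delta$. In particular, $H^1(\calF\otimes\calL_j)$ and $H^0(\calS\otimes\calL_j)$ are one-dimensional.
\end{itemize}
\end{Lem}

\begin{proof}
The sheaves in (1) and (2) have degree $i'-i+1\ge0$ on each component of their support. This proves (1). It also proves (2) for $i'\ge i$ by Serre duality on $Z$.

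In the remaining case, the sheaf in (2) is $\calF\otimes\calL_j=\calO_Z(-j,j)$. It has degree zero on both components, so its $H^1$ is nonzero if and only if it is trivial. Its restriction to $\Delta$ is trivialized by $(y_0/x_0)^j=(y_1/x_1)^j$. Its restriction to $\Delta'$ is trivialized by $(y_0/x_0)^j=(-1)^j(y_1/x_1)^j$. These two sections agree at one node and differ by the factor $(-1)^j$ at the other. Hence the sheaf is trivial if and only if $j$ is even. This proves (2) and (3).
\end{proof}

\subsection{The index of a chamber as a scalar}

Every $\gamma\in\Ext^1_Q(\calS,\calF)$ gives a connecting map
\[
\partial_j(\gamma)\colon H^0(\calS\otimes\calL_j)\to H^1(\calF\otimes\calL_j),
\]
which is linear in $\gamma$.

\begin{Lem}\label{Lem_classes}
There exist $\gamma_0,\gamma_1\in\Ext^1_Q(\calS,\calF)$ such that, for all $n\in\Z$, the map $\partial_{2n}(\gamma_0)$ is an isomorphism and $\partial_{2n}(\gamma_1)=n\,\partial_{2n}(\gamma_0)$.
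\end{Lem}

\begin{proof}
Let $\calI$ be the ideal sheaf of $\Delta$. Each line bundle $\calN$ on $Q$ gives an exact sequence
\begin{align}\label{eq_jet}
0\to(\calI/\calI^2)\otimes\calN\to\calN/\calI^2\calN\to\calN|_\Delta\to0.
\end{align}
First, let $\calN=\calO(-l,l)$. The trivializing section of $\calN|_\Delta$ has the lifts $(y_0/x_0)^l$ and $(y_1/x_1)^l$ on the two charts. Their ratio is
\[
(\eta/\xi)^l\equiv1+l\,\frac{\eta-\xi}{\xi}\pmod{\calI^2}.
\]
Thus the connecting map of \eqref{eq_jet} is the multiplication by $l\kappa$, where $\kappa\in H^1(\calI/\calI^2)$ is the \v{C}ech class of $(\eta-\xi)/\xi$. This class corresponds to $d\xi/\xi\in H^1(\PP^1,\Omega^1)$ up to sign, so it is nonzero.

Next, fix an isomorphism $\calO(1,1)|_\Delta\cong\calS$. The sequences \eqref{eq_jet} for $\calN=\calO(2,0)$ and $\calN=\calO(1,1)$ define classes
\[
\beta,\beta'\in\Ext^1_Q(\calS,(\calI/\calI^2)\otimes\calS).
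\]
After twisting by $\calL_j$, they become the sequences above for $l=j$ and $l=j+1$. Hence their connecting maps are the multiplications by $j\kappa$ and $(j+1)\kappa$.

The kernel of $\calF\to\calF|_{\Delta'}$ is a line bundle of degree zero on $\Delta$, and so is $(\calI/\calI^2)\otimes\calS$. By identifying them, we get an injection $\iota\colon(\calI/\calI^2)\otimes\calS\to\calF$. For even $j$, the twist of $\iota$ by $\calL_j$ is the kernel of $\calO_Z\to\calO_{\Delta'}$. It induces an isomorphism on $H^1$, since $H^0(\calO_Z)\to H^0(\calO_{\Delta'})$ is surjective and $H^1(\calO_{\Delta'})=0$. Therefore, $\gamma_0:=\iota_*(\beta'-\beta)$ and $\gamma_1:=\frac12\iota_*\beta$ have the required properties.
\end{proof}

We now represent these classes by linear matrices. Write $\calP_1\to\calO^{\oplus3}$ for the map $\Psi_\calS$, and note that $\calP_1$ is also the source of $\Psi_\calF$. Since $H^1(\calF)=0$, the class $\gamma_k$ is induced by a map $\Image\Psi_\calS\to\calF$. The obstruction to lifting the composite $\calP_1\to\calF$ along $\calO^{\oplus4}\to\calF$ lies in $\Ext^1(\calP_1,\calP_1)$. This group is zero, because $\calO$, $\calO(1,-1)$ and $\calO(-1,1)$ have no $H^1$. Thus we obtain linear matrices
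\[
\Gamma_0,\Gamma_1\colon\calP_1\to\calO^{\oplus4},
\]
whose composites with $\calO^{\oplus4}\to\calF$ vanish on $\Ker\Psi_\calS$. All these choices can be made over $\Q$, and we fix them once and for all.

\begin{Prop}\label{Prop_block}
Let $\Xi_0,\Xi_1$ be $a\times b$ matrices over $K$, and consider the linear matrix
\[
\Psi:=\begin{pmatrix}\Psi_\calF\otimes I_a&\Gamma_0\otimes\Xi_0+\Gamma_1\otimes\Xi_1\\0&\Psi_\calS\otimes I_b\end{pmatrix}.
\]
Then $\Coker\Psi$ is supported on $Z$. For $j\ne-1$ and $i,i'\in\{j,j+1\}$, we have the following assertions.
\begin{itemize}
\item[(1)] We have $\Coker\Psi_{Y_i,Y_{i'}}=0$ unless $(i,i')=(j+1,j)$ and $j$ is even.
\item[(2)] Let $j=2n$, and set $\ell:=\Coker(\Psi_\calF)_{Y_{j+1},Y_j}$. Then $\dim_K\ell=1$, and the inclusions of the first $a$ diagonal blocks induce an isomorphism
\[
\ell\otimes\Coker(\Xi_0+n\Xi_1\colon K^b\to K^a)\cong\Coker\Psi_{Y_{j+1},Y_j}.
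\]
\end{itemize}
\end{Prop}

\begin{proof}
We apply the snake lemma to the block triangular matrix $\Psi$. The connecting map $(\Ker\Psi_\calS)^{\oplus b}\to\calF^{\oplus a}$ is zero by the choice of $\Gamma_0,\Gamma_1$. Hence $\Ker\Psi\cong\calO(-1,-1)^{\oplus b}$ by Lemma \ref{Lem_presentations}, and we have an exact sequence
\[
0\to\calF^{\oplus a}\to\Coker\Psi\to\calS^{\oplus b}\to0.
\]
Its class is $\gamma_0\otimes\Xi_0+\gamma_1\otimes\Xi_1$ up to an overall sign. Since $j\ne-1$, Lemma \ref{Lem_cohomology} applies to $\Psi$ and $\Psi_\calF$. The assertions follow from the long exact sequence of cohomology and Lemmas \ref{Lem_vanishing} and \ref{Lem_classes}.
\end{proof}

\section{A tower of algebras}\label{Sec_tower}

\subsection{Coordinates on the marked chambers}

The following notion records what we carry from one step to the next.

\begin{Def}\label{Def_frame}
A \textit{frame of length $r$} consists of
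\begin{itemize}
\item an algebra $B$ with two simple modules and a marker $D$,
\item a bijection $m\mapsto T_m$ from $\Z^r$ to the set of marked objects, and
\item a $B$-bimodule $M$ with homomorphisms $s_0,\ldots,s_r\colon D\to M$ of $B$-bimodules,
\end{itemize}
satisfying the following conditions.
\begin{itemize}
\item[(a)] The bimodule $M$ vanishes on all unmarked objects of $\twosilt B$.
\item[(b)] For each $m\in\Z^r$, the bimodule $M$ is concentrated on $T_m$, and the map $D(T_m)\to M(T_m)$ induced by $s_0$ is an isomorphism.
\item[(c)] For each $m\in\Z^r$ and $1\le k\le r$, the map $D(T_m)\to M(T_m)$ induced by $s_k$ is $m_k$ times the one induced by $s_0$.
\end{itemize}
\end{Def}

We write $\calA_r:=K\oplus Kt_1\oplus\cdots\oplus Kt_r$ for the space of polynomials of degree at most one. Given a frame, we define a linear map $s\colon\calA_r\to\Hom(D,M)$ by $s(1):=s_0$ and $s(t_k):=s_k$, and apply it entrywise to vectors and matrices. Condition (c) says that $s(p)$ acts at $T_m$ as the scalar $p(m)$.

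\begin{Ex}\label{Ex_base}
Let $B_0:=K\times K$ with the simple projective modules $P_1,P_2$. Let $D_0=M_0$ be the one-dimensional bimodule with $P_1\otimes_{B_0}D_0\cong P_2$, and let $s_0$ be the identity. For complexes with zero differentials, we have $\sfE_{D_0}(X,X')=\Hom(X^{-1},X'^0\otimes_{B_0}D_0)$. Thus exactly one of the four objects of $\twosilt B_0$ is marked, namely $T_\emptyset=P_2[1]\oplus P_1$, and we obtain a frame of length zero.
\end{Ex}

\subsection{The inductive step}

Fix a frame of length $r$, and set
\[
B^\sharp:=B\ltimes(De_0\oplus De_1).
\]
We turn linear matrices into $B^\sharp$-bimodules.

Let $\Psi(t)$ be a linear matrix with $n$ rows and with coefficients in $\calA_r$, and let $U$ be the set of its columns. We define $L(\Psi,M):=B^U\oplus M^{\oplus n}$ as in \eqref{eq_L} by the following rules, where $v_0,v_1\in\calA_r^n$:
\begin{itemize}
\item if $u$ is the $x$-column $x_0v_0+x_1v_1$, then $\lambda_{u\alpha}:=0$ and $\rho_{u\alpha}:=-s(v_\alpha)$;
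\item if $u$ is the $y$-column $y_0v_0+y_1v_1$, then $\lambda_{u\alpha}:=s(v_\alpha)$ and $\rho_{u\alpha}:=0$.
\end{itemize}
If $\Psi$ has coefficients in $K$, then we define $L(\Psi,D)$ in the same way, with $D$ in place of $M$ and $\mathrm{id}_D$ in place of $s_0$.

\begin{Lem}\label{Lem_transfer}
Let $L$ be $L(\Psi,M)$ or $L(\Psi,D)$.
\begin{itemize}
\item[(1)] If $T\in\twosilt B$ is not marked, then $L$ vanishes on $T\otimes_BB^\sharp$.
\item[(2)] For $m\in\Z^r$ and Kronecker representations $V,W$, we have
\[
\sfE_L(T_m\langle V\rangle,T_m\langle W\rangle)\cong\Coker\Psi(m)_{V,W}.
\]
\end{itemize}
\end{Lem}

\begin{proof}
Part (1) follows from Lemma \ref{Lem_sequence} and Definition \ref{Def_frame} (a). For (2), use $\omega$ and $s_0(\omega)$ as bases of $D(T_m)$ and $M(T_m)$. Then $s(v)$ sends $\omega$ to $v(m)\in K^n$. Hence the map in Lemma \ref{Lem_formula} is $\Psi(m)_{V,W}$ together with some zero components.
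\end{proof}

We apply this construction to the matrices of Proposition \ref{Prop_block}. Let $f_0,\ldots,f_{r+1}$ be the standard basis of $K^{r+2}$, and define two $(r+2)\times(r+1)$ matrices by their columns:
\begin{align*}
\Xi_0(t)&:=(f_1-t_1f_0,\ \ldots,\ f_r-t_rf_0,\ f_{r+1}),&\Xi_1&:=(0,\ \ldots,\ 0,\ -f_0).
\end{align*}
Let $\Psi^\sharp(t)$ be the block matrix of Proposition \ref{Prop_block} for $\Xi_0(t)$ and $\Xi_1$. Its coefficients lie in $\calA_r$. We set
\[
D^\sharp:=L(\Psi_\calF,D),\qquad M^\sharp:=L(\Psi^\sharp,M).
\]
For $0\le k\le r+1$, we define
\[
s_k^\sharp\colon D^\sharp=B^{\oplus4}\oplus D^{\oplus4}\to M^\sharp
\]
as $\mathrm{id}_B^{\oplus4}\oplus s_0^{\oplus4}$ followed by the inclusion of the columns and rows of the $k$th copy of $\Psi_\calF$. These four columns of $\Psi^\sharp$ have no other nonzero entries. Therefore, $s_k^\sharp$ is a homomorphism of $B^\sharp$-bimodules.

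\begin{Prop}\label{Prop_step}
The data $(B^\sharp,D^\sharp,M^\sharp,s_0^\sharp,\ldots,s_{r+1}^\sharp)$ form a frame of length $r+1$, whose marked objects are
\[
T_{(m,n)}:=T_m\langle Y_{2n+1}\rangle\oplus T_m\langle Y_{2n}\rangle\qquad(m\in\Z^r,\ n\in\Z).
\]
The unmarked objects are $T\otimes_BB^\sharp$ for unmarked $T\in\twosilt B$, and $T_m\langle Y_{j+1}\oplus Y_j\rangle$ for $m\in\Z^r$ and odd $j\ne-1$.
\end{Prop}

\begin{proof}
By Proposition \ref{Prop_insertion}, the objects in the statement exhaust $\twosilt B^\sharp$. We use Lemma \ref{Lem_transfer} and Proposition \ref{Prop_block}, where $\Psi_\calF$ is the case $(a,b)=(1,0)$. They show that $D^\sharp$ and $M^\sharp$ are concentrated on each $T_{(m,n)}$ and vanish on all the other objects.

Moreover, $D^\sharp(T_{(m,n)})$ is the line $\ell$ of Proposition \ref{Prop_block} (2), and
\[
M^\sharp(T_{(m,n)})\cong\ell\otimes\bigl(K^{r+2}/\langle f_1-m_1f_0,\ \ldots,\ f_r-m_rf_0,\ f_{r+1}-nf_0\rangle\bigr).
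\]
The isomorphisms of Lemma \ref{Lem_transfer} are induced by the inclusions of $D^{\oplus4}$ and of the copies of $M$ into the two bimodules. Hence the map induced by $s_k^\sharp$ is induced by the inclusion of the $k$th block; that is, it sends $w\in\ell$ to $w\otimes f_k$. In the quotient above, $f_0$ is a basis vector, $f_k=m_kf_0$ for $1\le k\le r$, and $f_{r+1}=nf_0$. This proves the conditions of Definition \ref{Def_frame}.
\end{proof}

Starting from Example \ref{Ex_base}, we obtain a frame $(B_r,D_r,M_r,s_0,\ldots,s_r)$ of each length $r\ge0$. By induction, the two summands of $T_m$ have the classes $g_m,h_m$ defined in \eqref{eq_vectors}, so $C^+(T_m)=C_m$. Their terms in degree $0$ lie in $\add P_1$, and their terms in degree $-1$ lie in $\add P_2$.

\begin{Ex}\label{Ex_dim}
The algebra $B_1$ is the Kronecker algebra. We have $\dim D_1=4\cdot2+4=12$, so $\dim B_2=4+2\cdot12=28$. The matrix $\Psi^\sharp$ for $r=0$ has $12$ columns and $11$ rows, so $\dim M_1=12\cdot2+11=35$.
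\end{Ex}

\subsection{The algebra of a polynomial}

Let $P\in K[t_1,\ldots,t_r]$. We choose a square matrix $\Xi(t)$ with entries in $\calA_r$ such that
\begin{align}\label{eq_linearization}
\Coker\Xi(m)\cong K/P(m)K\qquad(m\in\Z^r).
\end{align}
If $P\in\calA_r$, then we can take $\Xi:=(P)$. In general, write $P=\sum_{p\in\Pi}c_pp$, where $\Pi$ is a finite nonempty set of monomials which is closed under taking divisors. Take a basis $(f_p)_{p\in\Pi}$. For each $p\ne1$, choose a variable $t_k$ dividing $p$ and take the column $f_p-t_kf_{p/t_k}$. Finally, add the column $\sum_pc_pf_p$. At $t=m$, the columns of the first kind give $f_p=p(m)f_1$, and the last one then gives $P(m)f_1=0$. Thus \eqref{eq_linearization} holds.

\begin{Def}
Let $a$ be the size of $\Xi$. For $c\ge2$, we define
\[
N_P:=\Coker\bigl(s(\Xi)\colon D_r^{\oplus a}\to M_r^{\oplus a}\bigr),\qquad A(P,c):=B_r\ltimes N_P^{\oplus c}.
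\]
\end{Def}

The algebra depends on the choice of $\Xi$, but its chambers do not.

\begin{Thm}\label{Thm_chambers}
The chambers of $A(P,c)$ are the cones (a)--(d) in Theorem \ref{Thm_chambers_intro}. If $P$ has rational coefficients, then rational structure constants of $A(P,c)$ can be computed from $P$ and $c$.
\end{Thm}

\begin{proof}
Recall that $\sfE_M$ is right exact in $M$. Hence $N_P$ vanishes on each unmarked object of the frame, and it is concentrated on each $T_m$ with
\[
N_P(T_m)\cong\Coker\Xi(m)\cong K/P(m)K.
\]
Therefore, $N_P$ is a marker, and its marked objects are the $T_m$ with $P(m)=0$.

By Example \ref{Ex_base} and Proposition \ref{Prop_step}, the chambers of $B_r$ are the cones (a), (b), and the cones $C_m$ for $m\in\Z^r$. Propositions \ref{Prop_insertion} and \ref{Prop_known} (3) now give the first assertion.

The frames are constructed from the four fixed rational matrices $\Psi_\calF,\Psi_\calS,\Gamma_0,\Gamma_1$ by explicit formulas, and $N_P$ is the cokernel of an explicit linear map. This proves the second assertion.
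\end{proof}

\section{Applications to tameness}\label{Sec_app}

\subsection{Tameness and integral zeros}

We first recall the definition of E-tameness for algebraically closed $K$ \cite{DF,AI}. Write $\theta\in K_0(\proj A)$ as $[P^0]-[P^{-1}]$, where $P^0,P^{-1}$ have no common nonzero direct summand. We regard each $f\in\Hom_A(P^{-1},P^0)$ as a 2-term complex. Then $\theta$ is called \textit{tame} if $\sfE_A(f,f')=0$ for some pair $(f,f')$. This is an open condition on the pair. The algebra $A$ is \textit{E-tame} if every $\theta\in K_0(\proj A)$ is tame. The class of a presilting complex is tame.

\begin{Thm}\label{Thm_equiv}
The conditions (a)--(d) in Theorem \ref{Thm_equiv_intro} are equivalent. If $K$ is algebraically closed, then they are equivalent to the E-tameness of $A=A(P,3)$.
\end{Thm}

\begin{proof}
Assume that $P$ has no integral zero. Then Theorem \ref{Thm_chambers} gives (d). For two arrows, the closed cones of the tilting representations cover the positive quadrant except the ray of $(1,1)$. By induction on $r$, the closed chambers of $A$ cover $K_0(\proj A)_\R$ except the rays
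\begin{align}\label{eq_rays}
\R_{>0}(g_m+h_m)\qquad(m\in\Z^k,\ 0\le k<r).
\end{align}
There are countably many chambers, and their complement is a countable union of rays. This gives (b), and also (c) by Proposition \ref{Prop_known} (4).

Assume next that $P(m)=0$. A nonzero rigid representation of the $3$-Kronecker quiver with dimension vector $(a,b)$ satisfies $a^2+b^2-3ab>0$. Hence no chamber meets the nonempty open cone
\[
\Omega:=\{ag_m+bh_m\mid a,b>0,\ a^2+b^2<3ab\}.
\]
Thus (b) fails, and so does (d), because the chambers of $A(P,2)$ are dense. If two linearly independent elements of $\Omega$ were TF equivalent, then their class would contain an open subset of $\Omega$. It would be a chamber by Proposition \ref{Prop_known} (4), a contradiction. Hence (c) fails as well.

It remains to consider E-tameness, so let $K$ be algebraically closed.

Suppose that $P(m)=0$ and that $\theta:=g_m+h_m$ is tame. The presentations of class $\theta$ over $B_r$ which are isomorphic to $T_m$ form a nonempty open set, since $T_m$ is presilting \cite{DF}. The reduction from presentations over $A$ to those over $B_r$ is a linear surjection. Thus we can find $f,f'$ with $\sfE_A(f,f')=0$ whose reductions are both isomorphic to $T_m$. By Lemma \ref{Lem_formula}, we get $\Ext^1(V,W)=0$ for two representations of the $3$-Kronecker quiver with dimension vector $(1,1)$. This is impossible, because their Euler form is $-1$. Hence $A$ is not E-tame.

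Finally, suppose that $P$ has no integral zero. It suffices to show that the lattice points on the rays \eqref{eq_rays} are tame. By taking direct sums, we only need to consider $g_m+h_m$ for $m\in\Z^k$ with $k<r$. Set $R:=B_{k+1}$. For $p=(p_0,p_1)\in K^2\setminus\{0\}$, let $V_p$ be the Kronecker representation $K\rightrightarrows K$ with the arrows $p_0,p_1$. Then $X_p:=T_m\langle V_p\rangle$ is a complex over $R$ of class $g_m+h_m$. Choose $p,q$ such that the corresponding point of $Q$ does not lie on $Z$. We claim that
\[
\sfE_L(X_p,X_q)=0\qquad\text{for }L=R,\ D_{k+1},\ M_{k+1}.
\]
For $L=R$, this space is $\Ext^1(V_p,V_q)$, which is zero since the point does not lie on $\Delta$. In the other two cases, Lemma \ref{Lem_transfer} identifies it with the fiber at this point of the cokernel of a matrix in Proposition \ref{Prop_block}. That cokernel is supported on $Z$, so the claim follows.

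By construction, for every $l\ge k+1$, the $R$-bimodules $B_l,D_l,M_l$ are direct sums of copies of $R,D_{k+1},M_{k+1}$. Hence the $R$-bimodule $A$ is a quotient of such a direct sum. By right exactness, we obtain
\[
\sfE_A(X_p\otimes_RA,X_q\otimes_RA)=H^1\bigl(\Hom_R^\bullet(X_p,X_q\otimes_RA)\bigr)=0.
\]
The terms of these complexes lie in $\add P_1$ in degree $0$ and in $\add P_2$ in degree $-1$. Therefore, $g_m+h_m$ is tame.
\end{proof}

\subsection{Undecidability}

We use the theorem of Davis--Putnam--Robinson--Matiyasevich \cite{Mat} in the following form. For every recursively enumerable set $S\subset\Z$, there exist $r\ge2$ and $P\in\Z[t_1,\ldots,t_r]$ such that
\begin{align}\label{eq_DPRM}
S=\{n\in\Z\mid\text{$P(n,m')=0$ for some $m'\in\Z^{r-1}$}\}.
\end{align}
The field $K$ is fixed, and the input of an algorithm is a $K$-algebra with a basis whose structure constants are rational.

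\begin{Thm}\label{Thm_undecidable}
We have the following assertions.
\begin{itemize}
\item[(1)] There exists $d$ such that g-tameness is undecidable for $d$-dimensional algebras with two simple modules. The same holds for the countability of the set of TF equivalence classes and, if $K$ is algebraically closed, for E-tameness.
\item[(2)] It is undecidable whether two algebras with two simple modules have the same chambers.
\item[(3)] Let $S$ and $P$ be as in \eqref{eq_DPRM}. Then the chambers of $A(P,3)$ are dense in $C_{(n)}$ if and only if $n\notin S$.
\end{itemize}
\end{Thm}

\begin{proof}
(1) Choose a recursively enumerable set $S$ which is not recursive, and take $P$ as in \eqref{eq_DPRM}. Set $P_n:=P(n,t_2,\ldots,t_r)$. We use the same set $\Pi$ of monomials for all $P_n$. Then the algebras $A(P_n,3)$ are computable from $n$ by Theorem \ref{Thm_chambers}, and their dimensions are bounded independently of $n$.

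By Theorem \ref{Thm_equiv}, the algebra $A(P_n,3)$ has any one of the three properties if and only if $n\notin S$. If the property were decidable in each of the finitely many dimensions which occur, then $S$ would be recursive.

(2) By Theorem \ref{Thm_equiv}, the algebras $A(P_n,2)$ and $A(P_n,3)$ have the same chambers if and only if $n\notin S$.

(3) For $m\in\Z^r$, the cone $C_m$ is contained in $C_{(m_1)}$, and the cones $C_{(n)}$ are pairwise disjoint. If $n\notin S$, then Theorem \ref{Thm_chambers} shows that the chambers cover $C_{(n)}$ except for countably many rays. If $n\in S$, then $C_{(n)}$ contains an open cone $\Omega$ as in the proof of Theorem \ref{Thm_equiv}.
\end{proof}

If $S$ is not recursive, then (3) gives a single algebra for which the density of the chambers in a given rational cone is undecidable.

\subsection{Families and exchange graphs}

We end with two small cases of the construction.

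\begin{Cor}\label{Cor_family}
There exists a family $(A_\tau)_{\tau\in K}$ of $73$-dimensional algebras, with structure constants in $\Q[\tau]$, such that $A_\tau$ is g-tame if and only if $\tau\notin\Z$. If $K$ is algebraically closed, then the same holds for E-tameness. In particular, neither property is constructible in families.
\end{Cor}

\begin{proof}
Take $r=1$, $P:=t_1-\tau$ and $\Xi:=(P)$, and set $A_\tau:=A(P,3)$. Then $N_P$ is the cokernel of $s_1-\tau s_0\colon D_1\to M_1$. The maps $s_0,s_1$ are the inclusions of two different blocks of $M_1$. Thus the basis vectors outside the image of $s_1$ form a basis of $N_P$ for every $\tau$, and the structure constants in this basis are polynomials in $\tau$. By Example \ref{Ex_dim}, we have $\dim A_\tau=4+3(35-12)=73$.

The assertions on tameness follow from Theorem \ref{Thm_equiv}. The subset $\Z$ of the affine line is infinite and has infinite complement in $K$, so it is not constructible.
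\end{proof}

Exchange graphs of 2-term silting objects need not be connected; see \cite{HL} for a recent classification in a class of algebras arising from surfaces. The following example shows that there is no finiteness even for g-tame algebras with two simple modules.

\begin{Cor}\label{Cor_components}
The $28$-dimensional algebra $B_2$ is g-tame, and the exchange graph of $\twosilt B_2$ has infinitely many connected components.
\end{Cor}

\begin{proof}
By Proposition \ref{Prop_step}, the closed chambers of $B_2$ cover the plane except the ray of $g_\emptyset+h_\emptyset$ and the rays of $g_{(n)}+h_{(n)}$ for $n\in\Z$. In particular, $B_2$ is g-tame. These rays cut the unit circle into infinitely many open arcs, and each arc meets a chamber. Two silting objects related by a mutation have cones with a common ray, so their cones meet the same arc. Therefore, different arcs give different connected components.
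\end{proof}

\begin{thebibliography}{AHIKM}

\bibitem[AIR]{AIR}
T.~Adachi, O.~Iyama, I.~Reiten, \textit{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[AHIKM]{AHIKM}
T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, Y.~Mizuno, \textit{Fans and polytopes in tilting theory II: $g$-fans of rank 2}, arXiv:2301.01498.

\bibitem[AY]{AY}
T.~Aoki, T.~Yurikusa, \textit{Complete gentle and special biserial algebras are $g$-tame}, J. Algebraic Combin. \textbf{57} (2023).

\bibitem[AV]{AV}
M.~Artin, M.~Van den Bergh, \textit{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990), 249--271.

\bibitem[As1]{Asai}
S.~Asai, \textit{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021), 107615.

\bibitem[As2]{Asai2}
S.~Asai, \textit{Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505.

\bibitem[AI]{AI}
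S.~Asai, O.~Iyama, \textit{Semistable torsion classes and canonical decompositions in Grothendieck groups}, arXiv:2112.14908.

\bibitem[Be]{Bei}
A.~A.~Beilinson, \textit{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[Br]{Bridgeland}
T.~Bridgeland, \textit{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. \textbf{4} (2017), 523--561.

\bibitem[BST]{BST}
T.~Br\"ustle, D.~Smith, H.~Treffinger, \textit{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. \textbf{354} (2019), 106746.

\bibitem[DIJ]{DIJ}
L.~Demonet, O.~Iyama, G.~Jasso, \textit{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), no.~3, 852--892.

\bibitem[DF]{DF}
H.~Derksen, J.~Fei, \textit{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.

\bibitem[EJR]{EJR}
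F.~Eisele, G.~Janssens, T.~Raedschelders, \textit{A reduction theorem for $\tau$-rigid modules}, Math. Z. \textbf{290} (2018), 1377--1413.

\bibitem[HL]{HL}
P.~He, B.~Le, \textit{Exchange graphs and $\tau$-tilting complexes of surface rigid algebras}, arXiv:2610.41703.

\bibitem[Ki]{King}
A.~D.~King, \textit{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem[Ma]{Mat}
Yu.~V.~Matiyasevich, \textit{Hilbert's tenth problem}, MIT Press, Cambridge, MA, 1993.

\bibitem[MP]{MP}
K.~Mousavand, C.~Paquette, \textit{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[PY]{PY}
P.-G.~Plamondon, T.~Yurikusa, \textit{Tame algebras have dense $g$-vector fans}, with an appendix by B.~Keller, Int. Math. Res. Not. IMRN (2023), no.~4, 2701--2747.

\end{thebibliography}

\end{document}
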